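# Arcs Minimize Gap Probabilities in the Circular β-Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\beta=1,2,4$ the probability that a set contains no eigenvalues of a circular ensemble is a Fredholm determinant or the square root of one. We find the minimum of this probability over all sets of given measure, by a method that needs no determinant. For every even integer $\beta$ the minimum is attained by an arc. More strongly, an arc minimizes the expectation of every convex function of the number of eigenvalues in the set. The same holds for every real $\beta>0$ among unions of two arcs. Both results pass to the bulk scaling limit.

## 1. Introduction

In the circular $\beta$-ensemble the $N$ eigenangles have probability density

$$P_N(x_1,\dots,x_N)=c_N\prod_{j<k}|e^{ix_j}-e^{ix_k}|^\beta \tag{1.1}$$

on the circle $\mathbf R/2\pi\mathbf Z$. For a measurable set $J$ let $\nu(J)$ be the number of eigenangles in $J$, and let $E(n;J)$ be the probability that $\nu(J)=n$. Expected values are written $\langle\cdot\rangle$.

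Tracy and Widom [TW] gave a direct derivation of determinant formulas for $\langle\prod_j(1+f(x_j))\rangle$. For $f=(z-1)\chi_J$ these read

$$\langle z^{\nu(J)}\rangle=\det(I+(z-1)K_N\chi_J)^{\gamma}. \tag{1.2}$$

When $\beta=2$, the kernel $K_N$ is scalar and $\gamma=1$. When $\beta=4$, or $\beta=1$ and $N$ is even, it is a $2\times2$ matrix kernel and $\gamma=\frac12$. The formula is valid for every $J$, but it does not show how the counting probabilities depend on the shape of $J$, and it covers only three values of $\beta$.

This article gives a sharp lower bound for the left side of (1.2), for $z\ge0$, which is valid beyond those values. Let $J^*$ be an arc with the same measure as $J$. The bound is a case of the inequality

$$\langle\varphi(\nu(J))\rangle\ \ge\ \langle\varphi(\nu(J^*))\rangle\qquad\text{for every convex }\varphi. \tag{1.3}$$

We prove the following for every $N$.

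**(I)** *If $\beta$ is a positive even integer, then (1.3) holds for every measurable $J$.*

**(II)** *If $\beta$ is any positive real number, then (1.3) holds whenever $J$ is a union of two arcs.*

On the way to (I) we also obtain (1.3) for every $J$ when $0<\beta\le1$. Thus all three ensembles of [TW] are included, together with $\beta=6,8,10,\dots$.

The closest published result we know is the theorem of Abreu and Speckbacher [AS], conjectured by Donoho and Stark. It says that among sets of given measure an interval maximizes the largest eigenvalue of the sine kernel, so it concerns one eigenvalue of the $\beta=2$ operator. Nicola, Riccardi and Tilli [NRT] study the existence of optimal sets for sums of eigenvalues. For general $\beta$ a good deal is known about a single interval. Valkó and Virág [VV1] found the asymptotics of its gap probability, and Nikeghbali [N] showed that its count is distributed as a sum of independent Bernoulli variables. These results do not compare sets of different shapes.

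The natural tool for (1.3) is polarization, as in Baernstein and Taylor [BT]. One reflects part of $J$ in a diameter and tries to show that the expectation decreases. For large $\beta$ this cannot work for every reflection. The eigenangles are then almost equally spaced, and a reflection that brings two small arcs to a distance of one mean spacing makes it easier to avoid both. We shall see that one particular reflection works for every $\beta$, which gives (II). For (I) we polarize in a different ensemble, with parameter $4/\beta$, and then transfer the conclusion.

We use three known results.

- The inequality of Fortuin, Kasteleyn and Ginibre [FKG]. A probability measure on a finite distributive lattice with $\mu(h\vee h')\,\mu(h\wedge h')\ge\mu(h)\,\mu(h')$ makes increasing events positively correlated.
- Forrester's generalization [F] of the Dixon–Anderson integral, stated in Section 6.
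- Johansson's theorem [J] on linear statistics of the Gaussian $\beta$-ensembles, stated in Section 8.

In Section 2 we list consequences of (1.3). In Section 3 we reduce the effect of a reflection to a correlation inequality. In Section 4 we verify that inequality for adjacent intervals and obtain (II). In Sections 5 and 6 we deduce (I) from a negative dependence property, whose proof is longer and is left to Sections 7 and 8. The last section treats the bulk limit.

We expect (1.3) to be true for all $\beta$ and all $J$, but we have not proved this. The case left open is that of three or more arcs when $\beta>1$ is not an even integer.

## 2. Spacing probabilities and the convex order

Suppose (1.3) holds. The choice $\varphi(n)=(1-n)_+$ gives

$$E(0;J)\ \ge\ E(0;J^*)=\frac N{2\pi}\int (s-|J|)_+\,p(s)\,ds,$$

where $p$ is the density of a typical nearest-neighbor spacing. So the spacing distribution gives the best possible lower bound for the gap probability of a set of given measure. More generally, $\sum_{n<k}(k-n)E(n;J)$ is smallest for an arc, for each $k$.

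The choice $\varphi(n)=z^n$ shows that for the kernels in (1.2)

$$\det(I+(z-1)K_N\chi_J)\ \ge\ \det(I+(z-1)K_N\chi_{J^*}),\qquad z\ge0 .$$

The choice $\varphi(n)=n^2$ shows that an arc minimizes the number variance. Equivalently, it maximizes the integral of the two-point cluster function over $J\times J$.

Let $\Sigma(s)$ be the number variance of an arc of length $s$. Applying (II) to two arcs of lengths $x$ and $y$ separated by a distance $u$, we find for every $\beta>0$ an inequality of Hlawka's form:

$$\Sigma(x)+\Sigma(y)+\Sigma(u)+\Sigma(x+y+u)\ \ge\ \Sigma(x+y)+\Sigma(y+u)+\Sigma(x+u),\qquad x+y+u\le2\pi .$$

We shall need a standard fact about convex functions. For nonnegative integers $X$ and $Y$,

$$\varphi(X+Y)=\varphi(X)+\varphi(Y)-\varphi(0)+\sum_{a=1}^X\sum_{b=1}^Y\big[\varphi(a+b)-2\varphi(a+b-1)+\varphi(a+b-2)\big],$$

and the brackets are nonnegative. Let $X,Y,Y'$ be bounded random variables with values in the nonnegative integers, and suppose $Y$ and $Y'$ have the same distribution. It follows that

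$$\Pr(X\ge a,\,Y\ge b)\le\Pr(X\ge a,\,Y'\ge b)\ \text{ for all }a,b
\quad\Longrightarrow\quad\langle\varphi(X+Y)\rangle\le\langle\varphi(X+Y')\rangle. \tag{2.1}$$

## 3. Folding the ensemble

Take the eigenangles in $(-\pi,\pi)$, and let $t_1<\dots<t_N$ be their absolute values. Let $S$ be the set of $j$ for which the eigenangle is $+t_j$, and let $\eta_j$ be the indicator of $j\in S$. With $r_j=\tan(t_j/2)$ put

$$\tau_{jk}=\frac{|e^{it_j}-e^{it_k}|}{|e^{it_j}-e^{-it_k}|}=\frac{|r_j-r_k|}{r_j+r_k}.$$

By (1.1), the conditional probability of $S$ given the $t_j$ is proportional to the product of $\tau_{jk}^\beta$ over the pairs with $\eta_j=\eta_k$. In particular it is unchanged when $S$ is replaced by its complement. The indicator of $\eta_j=\eta_k$ is $2\eta_j\eta_k-\eta_j-\eta_k+1$, so this conditional distribution has the form

$$Q(S)\ \propto\ \prod_{j\in S}a_j\prod_{\substack{j<k\\ j,k\in S}}\tau_{jk}^{\,g},\qquad g=2\beta, \tag{3.1}$$

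with positive numbers $a_j$.

Let $A$ and $B$ be disjoint subsets of $(0,\pi)$. Let $C=-C$ be a subset of the circle disjoint from both. Write $X=\nu(A)$ and $Y=\nu(B)$. Suppose we have shown that, for all values of the $t_j$ and all integers $a,b$,

$$Q(X\ge a,\,Y\ge b)\ \le\ Q(X\ge a)\,Q(Y\ge b). \tag{3.2}$$

We claim that then, for every convex $\varphi$,

$$\langle\varphi(\nu(C\cup A\cup B))\rangle\ \le\ \langle\varphi(\nu(C\cup A\cup(-B)))\rangle. \tag{3.3}$$

Condition on the $t_j$. This fixes $\nu(C)$ and also $Y+Y'$, where $Y'=\nu(-B)$. Hence $\{Y'\ge b\}$ is the complement of an event of the form $\{Y\ge b'\}$, and (3.2) gives

$$Q(X\ge a,\,Y'\ge b)\ \ge\ Q(X\ge a)\,Q(Y'\ge b).$$

By the symmetry of $Q$ under complementation, $Y$ and $Y'$ have the same distribution. The hypothesis of (2.1) is therefore satisfied. We apply (2.1) to $\varphi(\nu(C)+\cdot)$ and average over the $t_j$ to obtain (3.3).

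## 4. Two arcs

We show first that (3.2) holds for every $\beta>0$ when $B=(c',c)$ and $A=(c,c'')$ are adjacent intervals. The argument is a discrete version of the log-supermodularity of ordered eigenvalues noted in [BKM].

Let $o,p,q$ be the numbers of $t_j$ less than $c',c,c''$ respectively. Define

$$h_i=\sum_{j\le i}\eta_j-\sum_{j\le p}\eta_j,\qquad i=0,\dots,N .$$

Then $X=h_q$ and $Y=-h_o$. The sequences $h$ that occur are those with $h_p=0$ and with increments $0$ or $1$. They form a distributive lattice under pointwise maximum and minimum.

With $u_j=\log r_j$ we have, for $j\neq k$,

$$V_{jk}:=-\log\tau_{jk}=V(|u_j-u_k|),\qquad V(u)=-\log\tanh(u/2).$$

The function $V$ is convex and decreases to zero. Put $u_0=-\infty$ and $u_{N+1}=+\infty$, and let $V_{jk}=0$ if an index equals $0$ or $N+1$. Since $\eta_j^2=\eta_j$, we may give $V_{11},\dots,V_{NN}$ any values at the cost of terms linear in $h$. Up to linear and constant terms, then,

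$$-\log Q=\frac g2\sum_{j,k=1}^NV_{jk}\eta_j\eta_k=\frac g2\sum_{i,l=0}^Nc_{il}\,h_ih_l,\qquad
c_{il}=V_{il}-V_{i+1,l}-V_{i,l+1}+V_{i+1,l+1}.$$

If $l\ge i+2$ then

$$c_{il}=-\int_{u_i}^{u_{i+1}}\!\int_{u_l}^{u_{l+1}}V''(v-u)\,dv\,du\le0 .$$

If $l=i+1$ then $c_{il}$ contains the term $-V_{i+1,i+1}$, so it is negative once the diagonal values are large enough.

Now

$$(h\vee h')_i(h\vee h')_l+(h\wedge h')_i(h\wedge h')_l\ \ge\ h_ih_l+h'_ih'_l ,$$

with equality when $i=l$. Therefore $Q$ satisfies the hypothesis of the FKG inequality. The event $\{X\ge a\}$ is increasing in $h$ and $\{Y\ge b\}$ is decreasing, so (3.2) follows.

Now let $J$ consist of two disjoint arcs. Rotate the circle so that their initial points are opposite numbers:

$$J=(-c,\,-c+\ell_1)\cup(c,\,c+\ell_2),\qquad 0<c<\pi,\quad \ell_1\le2c,\quad \ell_2\le2\pi-2c .$$

Take

$$B=(|c-\ell_1|,\ c),\qquad A=(c,\ \pi-|\pi-c-\ell_2|).$$

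Apart from endpoints, $J=C\cup A\cup(-B)$. Here $C$ consists of an arc centered at $0$ (present if $\ell_1>c$) and an arc centered at $\pi$ (present if $c+\ell_2>\pi$). The set $C\cup A\cup B$ is the single arc $(c-\ell_1,\,c+\ell_2)$. So (3.3) is (1.3), and (II) is proved.

## 5. The ensembles with $\beta\le1$

A distribution on the subsets of a finite set is *negatively associated* if increasing functions of disjoint groups of the $\eta_j$ have nonpositive covariance. In Sections 7 and 8 we prove the following.

$$\text{For }0<g\le2\text{ the distribution (3.1) is negatively associated.} \tag{5.1}$$

Granting this, (3.2) and (3.3) hold for arbitrary $A$ and $B$ when $\beta\le1$. By rotation invariance we may reflect in any diameter.

Divide the circle into equal cells. Since $\langle|\nu(J)-\nu(J')|\rangle\le N|J\triangle J'|/2\pi$, and the cells may be as small as we like, it suffices to prove (1.3) when $J$ is a union of cells. Fix a point $O$ whose distances to the centers of the cells are all different.

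Suppose some cell outside $J$ is nearer to $O$ than some cell of $J$. The reflection that interchanges these two cells permutes all the cells. Consider the cells of $J$ whose mirror images are not in $J$. Let $A$ consist of those on the same side of the diameter as $O$, and let $-B$ consist of the others. Let $C$ be the rest of $J$.

By (3.3), replacing $J$ by $C\cup A\cup B$ does not increase $\langle\varphi(\nu(J))\rangle$. The replacement preserves the number of cells and strictly decreases the sum of their distances from $O$. After finitely many steps $J$ consists of the cells nearest to $O$, and these form an arc. Thus (1.3) holds for all $J$ when $0<\beta\le1$.

## 6. The ensembles with $\beta$ even

Consider a random configuration of $mN$ points on the circle, with counting function $\nu'$. Number the points cyclically and keep one of the $m$ residue classes modulo $m$, chosen uniformly at random. Let $\nu$ be the counting function of the $N$ points that remain. We claim that if $\nu'$ satisfies (1.3) for a set $J$, then so does $\nu$.

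Let $\bar\varphi$ be the piecewise linear function that agrees with $\varphi$ at the integers. It is convex. Given the full configuration, $\nu(J)$ has mean $\nu'(J)/m$. The points in the arc $J^*$ are consecutive, so $\nu(J^*)$ is one of the two integers nearest to $\nu'(J^*)/m$. Therefore

$$\langle\varphi(\nu(J))\rangle\ \ge\ \langle\bar\varphi(\nu'(J)/m)\rangle\ \ge\ \langle\bar\varphi(\nu'(J^*)/m)\rangle\ =\ \langle\varphi(\nu(J^*))\rangle .$$

The first step is Jensen's inequality, the second is the hypothesis on $\nu'$, and the third holds because $\bar\varphi$ is linear between consecutive integers.

Let $\beta=2m$ with $m\ge2$. We use the circular part of Theorem 1 of [F], with $r=m-1$ and all exponents $\alpha_j=1+2/m$. It states that

$$\int\prod_{j<k}|e^{iy_j}-e^{iy_k}|^{2/m}\prod_{j,k}|e^{iy_j}-e^{ix_k}|^{2/m}\,dy
=\text{const}\cdot\prod_{j<k}|e^{ix_j}-e^{ix_k}|^{2m-2/m}.$$

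The integral is over all placements of $m-1$ points $y$ in each of the $N$ arcs cut out by $x_1,\dots,x_N$.

Multiply both sides by $\prod_{j<k}|e^{ix_j}-e^{ix_k}|^{2/m}$. The identity then says that keeping every $m$th point of the ensemble with $mN$ points and parameter $2/m$ produces (1.1) with $\beta=2m$. Since $2/m\le1$, Section 5 applies to the larger ensemble. This proves (I) for $\beta=4,6,8,\dots$.

For $\beta=2$ we use Gunson's theorem [G]. It says that keeping every second point of the union of two independent $N$-point ensembles with $\beta=1$ produces (1.1) with $\beta=2$. The union satisfies (1.3), as one sees by conditioning on each of the two ensembles in turn. This completes the proof of (I), given (5.1).

## 7. Negative correlations in a discrete log-gas

By a *gas* with $M$ sites we mean a distribution on the $n$-element subsets $S$ of $\{1,\dots,M\}$ proportional to

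$$F(S)=\prod_{j\in S}e^{w_j}\prod_{\substack{j<k\\ j,k\in S}}|\xi_j-\xi_k|^g .$$

Here $\xi_1<\dots<\xi_M$ and the $w_j$ are real, and $0<g\le2$. We prove that

$$\operatorname{Cov}(\eta_a,\eta_b)\le0,\qquad a\ne b. \tag{7.1}$$

For $g=2$ this is a familiar property of determinantal measures, and for $g=1$ it follows from a theorem of Purbhoo [P]. Our proof is by induction on $M$ and a maximum principle.

Conditioning a gas on one $\eta_j$ gives a gas with $M-1$ sites. A Möbius transformation of the sites can be absorbed into the $w_j$, because $n$ is fixed. In particular one site may be placed at infinity, where it does not interact with the others.

Let $Z_{st}$ be the sum of $F(S)$ over the sets with $\eta_a=s$ and $\eta_b=t$, and let $\langle\cdot\rangle_{st}$ be the corresponding conditional expectation. Unless $2\le n\le M-2$ we have $Z_{00}Z_{11}=0$, and there is nothing to prove. Otherwise (7.1) says that

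$$\Phi=\log\frac{Z_{00}Z_{11}}{Z_{10}Z_{01}}\le0 .$$

Assume (7.1) for fewer than $M$ sites, and suppose that $\sup\Phi>\delta>0$.

*Compactness.* The function $\Phi$ is unchanged by Möbius transformations, by changes of $w_a$ and $w_b$, and by adding a constant to all the $w_j$. So we may normalize the gas by

$$\xi_1=0,\quad \xi_2=\tfrac12,\quad \xi_M=1,\qquad \sum_{j\ne a,b}w_j=0,\qquad Z_{00}=Z_{11},\quad Z_{10}=Z_{01}.$$

Then $\operatorname{Cov}(\eta_a,\eta_b)=\frac14\tanh(\Phi/4)$. We show that the normalized gases with $\Phi\ge\delta$ form a compact set $\mathcal K$ in the variables $(\xi,w)$.

Take a sequence of such gases along which the sites converge and the distributions converge to a limit $\mu$. Under $\mu$ the covariance of $\eta_a$ and $\eta_b$ is positive. We must rule out collisions of sites and unbounded weights.

Suppose two sites have the same limit, and let $K$ be the set of all sites with that limit. It contains at most one of the three fixed sites, so $2\le|K|\le M-2$. After an affine change of variable, $|\xi_j|\le\varepsilon\to0$ for $j\in K$ and $|\xi_j|\ge1$ for $j\notin K$. For the latter sites put $\zeta_j=1/\xi_j$. Absorbing $|\xi_j|^{g(n-1)}$ into their weights gives

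$$F(S)=(1+O(\varepsilon))\,F'(S\cap K)\,F''(S\setminus K).$$

Here $F'$ has the same form as $F$ on the sites $\xi_j$, $j\in K$, and $F''$ has the same form on the sites $\zeta_j\in[-1,1]$. So $\mu$ is also the limit of the distributions proportional to $F'F''$.

Let $Z'_k$ and $Z''_k$ be the sums of $F'$ and $F''$ over $k$-element sets. If $T,T'\subset K$ and $|T'|-|T|=d\ge1$, Lagrange interpolation gives

$$\sum_{i\in T'\setminus T}\xi_i^{\,d-1}\,\frac{\prod_{j\in T}(\xi_i-\xi_j)}{\prod_{j\in T'\setminus\{i\}}(\xi_i-\xi_j)}=1 .$$

Hence for some $i\in T'\setminus T$ we have

$$F'(T)F'(T')\le(M\varepsilon^{d-1})^g\,F'(T\cup\{i\})\,F'(T'\setminus\{i\}).$$

Summing over $T$ and $T'$, we get $Z'_kZ'_l\le M^{1+g}\varepsilon^gZ'_{k+1}Z'_{l-1}$ for $l\ge k+2$. The same holds for $Z''$ with $\varepsilon$ replaced by $1$.

The probability $p_k$ that $|S\cap K|=k$ is proportional to $Z'_kZ''_{n-k}$. Thus $p_kp_l=O(\varepsilon^g)$ whenever $l\ge k+2$. It follows that under $\mu$ the number $|S\cap K|$ takes at most two consecutive values $k$ and $k+1$. We may condition the approximating distributions on these two values without changing the limit.

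Let $\eta_*$ be the indicator of $|S\cap K|=k$. Then $(S\cap K,\eta_*)$ is a gas on the sites of $K$ and one further site at infinity. Likewise $(S\setminus K,1-\eta_*)$ is a gas on the $\zeta_j$ and a site at infinity. (If $\eta_*$ is constant, the extra sites are omitted.) Both gases have fewer than $M$ sites, and they are independent given $\eta_*$.

If $a$ and $b$ belong to the same one of the two gases, the inductive hypothesis gives (7.1). If $a\in K$ and $b\notin K$, it shows that $\langle\eta_a\mid\eta_*\rangle$ is decreasing in $\eta_*$ and $\langle\eta_b\mid\eta_*\rangle$ is increasing, and again (7.1) holds. (This is the 2-sum argument of [CW].) Either way we contradict the positivity of the covariance under $\mu$. So the limiting sites are distinct.

Suppose next that the $w_j$ are unbounded. Along a subsequence the sites split into nonempty classes $H$ and $L$ with $w_j-w_k\to\infty$ for $j\in H$ and $k\in L$. Moving a particle from $L$ to $H$ shows that, under $\mu$, one never has both an empty site in $H$ and an occupied site in $L$. So $L$ is empty of particles if $|H|\ge n$, and $H$ is full otherwise. Some $\eta_j$ is therefore constant under $\mu$. Conditioning on it exhibits $\mu$ as a limit of gases with $M-1$ sites, which is again a contradiction. Hence $\mathcal K$ is compact.

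*A differential equation for $\Phi$.* For a function $f$ of $S$ put

$$[f]=\langle f\rangle_{00}+\langle f\rangle_{11}-\langle f\rangle_{10}-\langle f\rangle_{01},$$

$$d_a(f)=\langle f\rangle_{10}-\langle f\rangle_{00},\qquad d_b(f)=\langle f\rangle_{01}-\langle f\rangle_{00}.$$

We have $d_a(\eta_a)=d_b(\eta_b)=1$. We check that $d_a(\eta_j)\neq0$ for $j\ne a,b$ wherever $\Phi>0$.

Write $\pi_{st}=\langle\eta_j\rangle_{st}$. The inductive hypothesis, applied after conditioning on $\eta_j=1$ and on $\eta_j=0$, gives

$$e^\Phi\pi_{00}\pi_{11}\le\pi_{10}\pi_{01},\qquad e^\Phi(1-\pi_{00})(1-\pi_{11})\le(1-\pi_{10})(1-\pi_{01}).$$

We have $0<\pi_{10}<1$. If $\pi_{00}=\pi_{10}$, we could cancel the common factors and add the two inequalities to get $e^\Phi\le1$.

Let $D$ be a derivative with constant coefficients in the variables $(\xi,w)$, and put $f=D\log F$. Differentiating the logarithms of the $Z_{st}$ gives $D\Phi=[f]$ and

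$$D^2\Phi=[f^2+D^2\log F]-2\,d_a(f)\,d_b(f)+(\text{a multiple of }D\Phi). \tag{7.2}$$

Write $\xi_{jk}=\xi_j-\xi_k$ and $v_j=\sum_{k\ne j}\eta_k/\xi_{jk}$. Then

$$\partial\Phi/\partial w_j=[\eta_j],\qquad \partial\Phi/\partial\xi_j=g[\eta_jv_j].$$

We write $\equiv$ for equality of functions of $S$ modulo linear combinations of the $\eta_j$ and the $\eta_jv_j$. The bracket of such a combination is a first derivative of $\Phi$.

At a point where $\Phi>0$ define, with coefficients frozen at that point,

$$W_j=\sum_{k\ne j}\frac1{\xi_{jk}}\frac\partial{\partial w_k},\qquad
D_j=\frac\partial{\partial\xi_j}-\frac g2W_j+\alpha_j\frac\partial{\partial w_j},\qquad
\tilde D_j=W_j+\tilde\alpha_j\frac\partial{\partial w_j}.$$

Applied to $\log F$, these give

$$f_j=g(\eta_j-\tfrac12)v_j+\alpha_j\eta_j,\qquad \tilde f_j=v_j+\tilde\alpha_j\eta_j .$$

Choose $\alpha_j$ and $\tilde\alpha_j$ so that $d_a(f_j)=d_a(\tilde f_j)=0$, using $d_b$ in place of $d_a$ when $j=b$. By the preceding check this is possible, and the coefficients depend continuously on the point. The second term on the right of (7.2) then vanishes for each of these derivatives.

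Since $\eta_j^2=\eta_j$, we have $f_j^2\equiv g^2v_j^2/4$ and $\tilde f_j^2\equiv v_j^2$. Also $\tilde D_j^2\log F=0$ and

$$\sum_jD_j^2\log F=-gU,\qquad U=\sum_{j\ne k}\frac{\eta_j\eta_k}{\xi_{jk}^2}.$$

Finally put $\sigma_k=\sum_{j\ne k}1/\xi_{kj}$. Partial fractions give, for $k\ne l$,

$$\sum_{j\ne k,l}\frac1{\xi_{jk}\xi_{jl}}=\frac{\sigma_l-\sigma_k}{\xi_{kl}}+\frac2{\xi_{kl}^2},$$

which is the cancellation familiar from the Calogero–Sutherland model. It follows that

$$\sum_jv_j^2=2U-2\sum_k\sigma_k\eta_kv_k+\sum_{j\ne k}\frac{\eta_k}{\xi_{jk}^2}\equiv2U .$$

With $\kappa=g(2-g)/4$ we therefore have

$$\sum_j\big(f_j^2+D_j^2\log F+\kappa\tilde f_j^2\big)\equiv\Big(\frac{g^2}4+\kappa\Big)2U-gU=0 .$$

By (7.2), on the open set where $\Phi>0$,

$$\mathcal L\Phi=0,\qquad \mathcal L=\sum_j\big(D_j^2+\kappa\tilde D_j^2\big)+(\text{first-order terms}).$$

The coefficients of $\mathcal L$ are continuous, and it has no term of order zero. Its second-order part is nonnegative because $\kappa\ge0$. This is the only place where $g\le2$ is used.

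*The maximum principle.* Let $\psi=\xi_{31}\xi_{42}/(\xi_{21}\xi_{43})$. This cross ratio has the same invariances as $\Phi$, and $D_1\psi=\partial\psi/\partial\xi_1$ never vanishes. For large $\lambda$ we therefore have $\mathcal Le^{\lambda\psi}>0$ on $\mathcal K$.

For small $\epsilon>0$ the function $\Phi+\epsilon e^{\lambda\psi}$ attains its maximum over $\mathcal K$ at a point where $\Phi>\delta$. By invariance this point is a local maximum in all the variables $(\xi,w)$. So $\mathcal L(\Phi+\epsilon e^{\lambda\psi})\le0$ there, whereas we have just shown that it is positive. This contradiction proves (7.1).

We now apply the theorem of Feder and Mihail [FM] (see also [BBL]). It concerns a class of distributions on subsets, each supported on sets of a single cardinality. If the class is closed under conditioning on the $\eta_j$ and satisfies (7.1), then all its members are negatively associated. Hence every gas is negatively associated.

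## 8. The distribution of the signs

To prove (5.1) we exhibit (3.1) as a limit of marginals of gases. Negative association is preserved under both operations. The factors $r_j+r_k$ will be produced by a large auxiliary ensemble, which acts as a conductor.

The $\tau_{jk}$ are invariant under scaling, so we may assume that all $r_j<1$. Put

$$q_j=\frac{1+r_j}{1-r_j},\qquad \xi_j=q_j+\frac1{q_j},\qquad\text{so that}\quad \tau_{jl}=\frac{|q_j-q_l|}{q_jq_l-1}.$$

Fix $\rho$ with $2<\rho<\min\xi_j$. Consider a gas of $n$ particles on two kinds of sites. The first are the $\xi_j$, with weights $b_j$ to be chosen. The second are the points $y$ of a fine grid in $[-\rho,\rho]$, with weights equal to the mesh times $e^{-gny^2/4}$.

Let the mesh tend to zero, and let $S$ be the set of occupied $\xi_j$. Writing $k=|S|$ and $m=n-k$, we obtain a negatively associated distribution proportional to

$$\prod_{j\in S}b_j\prod_{\substack{j<l\\ j,l\in S}}|\xi_j-\xi_l|^g\cdot
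\frac1{m!}\int_{[-\rho,\rho]^m}\prod_{i<i'}|y_i-y_{i'}|^g\prod_ie^{h(y_i)-gny_i^2/4}\,dy, \tag{8.1}$$

where $h(y)=g\sum_{j\in S}\log(\xi_j-y)$. Multiply $h$ by a fixed smooth cutoff equal to $1$ on $[-\rho,\rho]$, so that it becomes smooth and compactly supported on the line.

Johansson's theorem ([J], Theorem 2.4) concerns $m$ points with density proportional to $\prod|y_i-y_{i'}|^g\prod e^{-gmy_i^2/4}$. For smooth compactly supported $h$ it gives, as $m\to\infty$,

$$\Big\langle\exp\sum_ih(y_i)\Big\rangle=\exp\Big(m\int h\,d\omega+\ell(h)+\frac1{4g}\sum_{p\ge1}p\,h_p^2+o(1)\Big). \tag{8.2}$$

Here $\omega$ is the semicircle law on $[-2,2]$, the functional $\ell$ is linear, and $h(2\cos\theta)=\sum_p h_p\cos p\theta$.

Our integral differs from this average, apart from normalization, in two respects.

- The Gaussian weight contains $n$ in place of $m$. Rescaling $y$ by $\sqrt{m/n}$ corrects this and adds $-\frac k{2n}\sum y_ih'(y_i)+O(1/n)$ to the exponent. This term is bounded and converges in probability to $-\frac k2\int yh'\,d\omega$.
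- The points are confined to $[-\rho,\rho]$. The probability of this event tends to $1$.

By (8.2) applied to $2h$, the variables $\exp(\sum h(y_i)-m\int h\,d\omega)$ are bounded in $L^2$. Both corrections may therefore be replaced by their limits. The last factor of (8.1), including $1/m!$, equals

$$Z_{n,m}\exp\Big((n-k)\int h\,d\omega-\frac k2\int yh'\,d\omega+\ell(h)+\frac1{4g}\sum_pp\,h_p^2+o(1)\Big),$$

where $Z_{n,m}$ is the same factor with $h=0$ and with the integral taken over $\mathbf R^m$.

Mehta's integral gives

$$\frac{Z_{n,m}}{Z_{n,m-1}}=\sqrt{2\pi}\,\Big(\frac{gn}2\Big)^{-\frac12-\frac{g(m-1)}2}\frac{\Gamma(1+gm/2)}{m\,\Gamma(1+g/2)} .$$

When $n-m$ is bounded, the quotient of two successive such ratios tends to $1$. So $Z_{n,n-k}=Z_{n,n}\,C_n^k\,(1+o(1))$, with $C_n$ independent of $k$.

From the expansion

$$\log(\xi_j-2\cos\theta)=\log q_j-2\sum_{p\ge1}\frac{\cos p\theta}{p\,q_j^p}$$

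we find

$$\int h\,d\omega=g\sum_{j\in S}\Big(\log q_j+\frac1{2q_j^2}\Big),\qquad \int yh'\,d\omega=-g\sum_{j\in S}\frac1{q_j^2},$$

$$\frac1{4g}\sum_pp\,h_p^2=-g\sum_{j,l\in S}\log\Big(1-\frac1{q_jq_l}\Big).$$

The terms of the exponent that carry the factor $k$ add up to $-gk\sum_{j\in S}\log q_j$. This contributes $(q_jq_l)^{-g}$ for each pair in $S$, and one factor for each single element. The terms $n\int h\,d\omega$ and $\ell(h)$, and the factor $C_n^k$, contribute only factors attached to single elements.

Since $|\xi_j-\xi_l|=|q_j-q_l|(1-1/q_jq_l)$, the total factor in (8.1) attached to a pair $j<l$ is

$$|q_j-q_l|^g\Big(1-\frac1{q_jq_l}\Big)^{g-2g}(q_jq_l)^{-g}=\tau_{jl}^{\,g}.$$

Choose $b_j$, depending on $n$, so that the total factor attached to the element $j$ is $a_j$. Then (8.1), normalized, converges to (3.1) as $n\to\infty$. This proves (5.1), and with it (I).

## 9. The bulk scaling limit

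As $N\to\infty$ the points $Nx_j$ converge in distribution to the process $\mathrm{Sine}_\beta$, which is stationary with density $1/2\pi$ [KS, VV2]. Now let $J$ be a subset of the line of finite measure and $J^*$ an interval of the same length.

If $J$ is a finite union of bounded intervals, then (1.3) passes to the limit for the bounded functions $\varphi(n)=(k-n)_+$. These functions are Lipschitz and the density is constant, so the inequality extends by approximation to measurable $J$.

The counts $\nu(J)$ and $\nu(J^*)$ have the same mean, so the inequality also holds for $(n-k)_+$. Every convex function on the nonnegative integers is an affine function plus a nonnegative combination of these. Hence *(1.3) holds for $\mathrm{Sine}_\beta$, for every $J$ of finite measure when $\beta$ is an even integer or $\beta\le1$, and for every union of two intervals when $\beta>0$ is arbitrary.*

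In these cases the large-gap asymptotics of [VV1] become a lower bound that is uniform over the sets. If $|J|=s$, then as $s\to\infty$

$$E(0;J)\ \ge\ (\kappa_\beta+o(1))\;s^{\frac14\left(\frac\beta2+\frac2\beta-3\right)}\exp\Big(-\frac{\beta s^2}{64}+\Big(\frac\beta8-\frac14\Big)s\Big).$$

The constant $\kappa_\beta>0$ is that of [VV1], the error term does not depend on $J$, and intervals attain the bound.
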